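# Minimax-Optimal Laminar Regret Minimization for Sequential Decision Processes and Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The laminar regret decomposition of Farina, Kroer, and Sandholm extends counterfactual regret minimization (CFR) to convex decision sets and convex losses. It bounds the overall regret by a sum of local regrets, which can exceed the optimal regret by an unbounded factor. We show that local learning need not pay this price. Our *curved decomposition* adds a convex function of the laminar loss at every decision point, at a total cost that does not depend on the tree. It yields a variant of CFR with regret $\sqrt{2T\ln N}+\ln N$, where $N$ is the number of reduced pure strategies. This is the minimax rate. More generally, for every tree with simplex decision points, every horizon, and every convex cone of nonnegative convex local losses that includes the linear ones, local regret minimizers come within a universal constant of the best algorithm of any kind. For arbitrary compact convex decision sets they come within a logarithmic factor. Finally, we prove that regret matching, Hedge, and all other shift-invariant local regret minimizers are suboptimal by a factor of order $\sqrt D$ on binary trees of depth $D$.

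## Introduction

*Counterfactual regret minimization (CFR)* (Zinkevich et al. 2007) learns in an *extensive-form game (EFG)* by placing a separate regret minimizer at each decision point. Each one is told only what its actions are worth under the strategy currently played below it. The *laminar regret decomposition (LRD)* of Farina, Kroer, and Sandholm (2019a) shows that this architecture is sound for all compact convex local sets and all separable convex losses: sublinear local regrets give sublinear overall regret.

Soundness leaves open how much is lost by learning locally. For simplexes and linear losses, the benchmark is now known. Regret $O(\sqrt{T\ln N})$ is achieved by kernelized multiplicative weights (Farina et al. 2022) and, equivalently, by mirror descent with dilated entropy (Bai et al. 2022b; Fan, Kroer, and Farina 2024). Soleymani et al. (2026) prove a matching lower bound on every tree when $T\ge C\ln^{14}(N+1)$, for a universal $C$. Dilated mirror descent can be organized into local steps (Farina, Kroer, and Sandholm 2019b), but these steps exchange regularized values rather than the values of the strategy being played. For CFR itself there are refined analyses (Burch 2017; Zhou et al. 2020), but to our knowledge no variant was known to attain the optimal rate. A similar gap between local and global methods is studied for policy optimization in MDPs (Li and Tsuchiya 2026; Schlisselberg, Cohen, and Mansour 2026).

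In this paper we close the gap on trees. We first strengthen LRD so that each decision point may minimize a *curved* version of its laminar loss (Theorem 1). The second-order terms, which usually accumulate with depth, then telescope. This gives a minimax-optimal CFR variant with a closed-form update, as well as explicit bounds for convex losses without any Lipschitz assumption.

Our main result treats general convex sets and losses, for which we know of no formula for the optimal regret. We compare local and global algorithms directly (Theorem 2). On simplexes, and on all sets that allow each decision point to be reached with constant probability, local learning loses only a constant factor. On arbitrary compact convex sets it loses at most a logarithmic factor. The regret minimizers in this result come from a minimax argument, and they observe one extra scalar, the scale of the loss in their subtree. We do not claim that they are efficient.

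Lastly, we show that a better analysis of the usual regret minimizers could not have given these results (Theorem 3).

## Regret Minimization

We use the model of online convex optimization. At each time $t=1,\dots,T$, a deterministic algorithm chooses $x^t\in X$ and then observes a loss function $\ell^t$. Its regret against $u\in X$ and its overall regret are

$$R^T(u)=\sum_{t=1}^T\big(\ell^t(x^t)-\ell^t(u)\big),\qquad R^T=\max_{u\in X}R^T(u).$$

Given a class of losses, the *minimax regret* $\mathcal R_T$ is the infimum over all algorithms of the supremum of $R^T$ over all loss sequences from the class. We exclude the trivial case $\mathcal R_T=0$.

## Sequential Decision Making

The decision points form a finite tree $\mathcal J$ with root $r$. Decision point $j$ has a finite action set $A_j$ and a nonempty compact convex set $X_j\subseteq\Delta(A_j)$. We write $e_a$ for the vertex of $\Delta(A_j)$ that plays $a$. The decision points that may immediately follow action $a$ at $j$ form a set $\mathcal C_{j,a}$, possibly empty.

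A strategy is an element of $X=\prod_jX_j$. The reach $\pi_j(x)$ is the product of the probabilities that $x$ gives to the actions on the path to $j$. We set

$$\pi_{\min}=\min_{j\in\mathcal J}\max_{x\in X}\pi_j(x).$$

If every $X_j$ is the full simplex, then $\pi_{\min}=1$.

We will often use the following telescoping identity. For a strategy $u$ and numbers $c=(c_j)_{j\in\mathcal J}$, let

$$\operatorname{drop}_j(c)=c_j-\sum_{a\in A_j}u_{j,a}\sum_{k\in\mathcal C_{j,a}}c_k .$$

Suppose $\mathcal G\subseteq\mathcal J$ is closed under taking ancestors. Let $\partial\mathcal G$ be the set of decision points outside $\mathcal G$ whose strict ancestors all lie in $\mathcal G$. Since $\pi_k(u)=\pi_j(u)u_{j,a}$ for $k\in\mathcal C_{j,a}$,

$$\sum_{j\in\mathcal G}\pi_j(u)\operatorname{drop}_j(c)=c_r-\sum_{j\in\partial\mathcal G}\pi_j(u)c_j. \tag{1}$$

## Regret in Sequential Decision Making

For each $j$, fix a class $\mathcal F_j$ of nonnegative continuous convex functions on $\Delta(A_j)$. We require that it contain the coordinate functions and be closed under sums and nonnegative multiples. The smallest such class consists of the nonnegative linear functions. The largest consists of all nonnegative continuous convex functions.

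Losses are *separable*:

$$\ell^t(x)=\sum_{j\in\mathcal J}\pi_j(x)\,\ell^t_j(x_j),\qquad \ell^t_j\in\mathcal F_j .$$

The *weight* of $j$ is the largest loss of a pure strategy, feasible or not, in its subtree:

$$y^t_j=\max_{a\in A_j}\Big\{\ell^t_j(e_a)+\sum_{k\in\mathcal C_{j,a}}y^t_k\Big\}.$$

Throughout, we normalize losses by $y_r^t\le1$ and call such losses *admissible*. A player in an EFG with terminal losses in $[0,1]$ faces admissible losses. From now on $\mathcal R_T$ is the minimax regret for admissible losses, over algorithms that see every $\ell_j^t$.

The action values, the *laminar loss*, and the value of $j$ under $x^t$ are defined from the leaves up:

$$Q^t_{j,a}=\sum_{k\in\mathcal C_{j,a}}V^t_k,\qquad \hat\ell^t_j(z)=\ell^t_j(z)+\langle Q^t_j,z\rangle,\qquad V^t_j=\hat\ell^t_j(x^t_j).$$

By convexity and induction, $0\le\hat\ell^t_j\le y^t_j\le 1$. Also $V_r^t=\ell^t(x^t)$ and $V_j^t-\hat\ell_j^t(u_j)=\operatorname{drop}_j(V^t)-\ell_j^t(u_j)$. Hence (1) gives

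$$\ell^t(x^t)-\ell^t(u)=\sum_j\pi_j(u)\big(V^t_j-\hat\ell^t_j(u_j)\big). \tag{2}$$

This known identity (see, e.g., Bai et al. 2022a for linear losses) implies the LRD bound $R^T\le\max_u\sum_j\pi_j(u)\hat R^T_j$. Here $\hat R^T_j$ is the regret at $j$ on the laminar losses.

We call an algorithm *laminar* if each $x^t_j$ is a function of $(\ell^s_j,Q^s_j,y^s_j)_{s<t}$ alone. These functions may be tuned in advance to the problem and the horizon. Note that the weights depend only on the losses, and not on the state of any regret minimizer.

## Curved Laminar Regret Decomposition

Let $\varphi:[0,1]\to\mathbb R$ be convex and nondecreasing with $\varphi(0)=0$, and put $F(v)=v+\varphi(v)$. We define the *curved regret* at $j$ as

$$\tilde R^T_j(u_j)=\sum_{t=1}^T\Big(F\big(\hat\ell^t_j(x^t_j)\big)-F\big(\hat\ell^t_j(u_j)\big)\Big).$$

Curvature makes the local problems easier. The next theorem shows that it is paid for only once in the whole tree.

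**Theorem 1.** *For all admissible losses, all strategies $x^1,\dots,x^T$, and all $u\in X$,*

$$R^T(u)\le\sum_{j\in\mathcal J}\pi_j(u)\,\tilde R^T_j(u_j)+T\varphi(1).$$

*Proof.* Fix a round and omit $t$. By (2), it suffices to show that

$$\sum_j\pi_j(u)\big(\varphi(\hat\ell_j(u_j))-\varphi(V_j)\big)\le\varphi(1).$$

Put $c_j=\varphi(y_j)-\varphi(V_j)$. Fix $j,a$, and let $k$ range over $\mathcal C_{j,a}$. Since $\varphi$ is convex, the expression $\varphi(\ell_j(e_a)+\sum_kv_k)-\sum_k\varphi(v_k)$ is nondecreasing in each $v_k\in[0,y_k]$. Raising each $v_k$ from $V_k$ to $y_k$ and using that $\varphi$ is nondecreasing, we get

$$\varphi(\hat\ell_j(e_a))\le\varphi(y_j)-\sum_kc_k .$$

The function $\varphi\circ\hat\ell_j$ is convex, so averaging over $a\sim u_j$ gives $\varphi(\hat\ell_j(u_j))-\varphi(V_j)\le\operatorname{drop}_j(c)$. By (1), the sum is at most $c_r\le\varphi(1)$. ∎

The choice $\varphi=0$ recovers LRD. The choice $F(v)=-\frac1\eta\ln(1-\eta v)$ makes every local loss exp-concave, and two classical regret minimizers then apply.

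Define $N_{j,a}=\prod_{k\in\mathcal C_{j,a}}N_k$ and $N_j=\sum_aN_{j,a}$. Then $N=N_r$ is the number of reduced pure strategies.

**Corollary 1.** *In both cases below, choosing $\eta$ so that $\eta/(1-\eta)=\sqrt{2\Lambda/T}$ gives*

$$R^T\le\sqrt{2T\Lambda}+\Lambda .$$

*(a) The sets $X_j$ are simplexes, the losses are linear, and $\Lambda=\ln N$. Each decision point runs Prod (Cesa-Bianchi, Mansour, and Stoltz 2007):*

$$x^1_{j,a}=\frac{N_{j,a}}{N_j},\qquad x^{t+1}_{j,a}=x^t_{j,a}\,\frac{1-\eta\hat\ell^t_j(e_a)}{1-\eta\hat\ell^t_j(x^t_j)}.$$

*(b) The sets and loss classes are arbitrary, and $\Lambda=(1+\ln(T+1))\max_{u\in X}\sum_j\pi_j(u)\dim X_j$. Each decision point plays the mean of the density on $X_j$ proportional to $\prod_{s<t}(1-\eta\hat\ell^s_j)$, as in Hazan, Agarwal, and Kale (2007).*

*Proof.* If $\Lambda=0$ there is no choice to make, so assume $\Lambda>0$. Take $F(v)=-\frac1\eta\ln(1-\eta v)$. Then $\varphi(1)\le\frac{\eta}{2(1-\eta)}$, and

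$$\frac\Lambda\eta+\frac{T\eta}{2(1-\eta)}=\sqrt{2T\Lambda}+\Lambda.$$

By Theorem 1, it remains to prove $\eta\sum_j\pi_j(u)\tilde R^T_j(u_j)\le\Lambda$ for a best strategy $u$ in hindsight.

(a) We may take $u$ pure. If $u_j=e_a$, then $1\ge x^{T+1}_{j,a}=x^1_{j,a}\exp(\eta\tilde R^T_j(u_j))$. Hence $\eta\tilde R^T_j(u_j)\le\operatorname{drop}_j((\ln N_k)_k)$, and (1) finishes the proof.

(b) Let $Z$ be the uniform average of $\prod_{t\le T}(1-\eta\hat\ell^t_j)$ over $X_j$. Each factor is positive and concave. Applying Jensen's inequality in each round gives $Z\le\prod_t(1-\eta V^t_j)$.

On the set $\frac T{T+1}u_j+\frac1{T+1}X_j$, each factor is at least $\frac T{T+1}$ times its value at $u_j$. Therefore

$$Z\ge e^{-1}(T+1)^{-\dim X_j}\prod_t\big(1-\eta\hat\ell^t_j(u_j)\big).$$

This gives $\eta\tilde R^T_j(u_j)\le(1+\ln(T+1))\dim X_j$ when $\dim X_j\ge1$. When $\dim X_j=0$, the curved regret is zero. ∎

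Neither algorithm uses the weights $y_j^t$.

### Optimality for general convex sets and losses

With convex losses or constrained sets, the minimax regret depends on the geometry of each $X_j$ and $\mathcal F_j$. We can nevertheless match it locally.

**Theorem 2.** *For every tree, all compact convex sets $X_j$, all classes $\mathcal F_j$, and every $T\ge1$, there is a laminar algorithm that guarantees*

$$R^T\le1125\,(K+1)\,\mathcal R_T,\qquad K=\Big\lceil\log_2\min\Big\{\frac1{\pi_{\min}},\frac T{\mathcal R_T}\Big\}\Big\rceil,$$

*on all admissible loss sequences. In particular, $R^T\le1125\,\mathcal R_T$ when the sets $X_j$ are simplexes.*

The proof is in the appendix. It assigns to each decision point a small zero-sum game whose payoff is a curved regret. The learner's optimal strategies in these games combine into a laminar algorithm. The adversary's optimal strategies can be run independently at all decision points, and a stopping rule keeps the combined loss admissible. The result is a loss distribution that is hard for every algorithm. A fixed-point argument divides the horizon among subtrees so that the two bounds meet. We have not optimized the constant.

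## Application Domains

### Extensive-form games

Corollary 1(a) is CFR with regret matching replaced by Prod. It uses the usual counterfactual values and one tree traversal per iteration. By the lower bound of Soleymani et al. (2026), its regret is optimal up to a universal constant on every tree once $T\ge C\ln^{14}(N+1)$. This guarantee is against arbitrary opponents; faster rates in self-play are a separate matter.

### Regularized sequential decision making

Let $\mathcal F_j$ be generated by the coordinate functions and a nonnegative regularizer. One example is the entropy term $\ln|A_j|+\sum_ax_a\ln x_a$ that arises in quantal response equilibria. Its unbounded gradients cause no difficulty in Corollary 1(b). On simplexes, Theorem 2 shows that some laminar algorithm is optimal up to a constant for this particular class.

### Perturbed games

Equilibrium refinements use the sets $X_j=\{x\in\Delta(A_j):x_a\ge\alpha\text{ for all }a\}$. If the tree has depth $D$ and at most $n$ actions per decision point, then $\pi_{\min}\ge1-nD\alpha$. Thus $K\le1$ whenever $\alpha\le1/(2nD)$.

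## A Lower Bound for Shift-Invariant Regret Minimizers

Prod is sensitive to the absolute level of its losses. We now show that this sensitivity is necessary.

Call a regret minimizer for linear losses on two actions *shift-invariant* if its recommendation is a function of the past differences $\hat\ell^s_j(e_1)-\hat\ell^s_j(e_2)$. Examples include regret matching, regret matching$^+$, Hedge, and projected gradient descent. Their discounted versions are also shift-invariant, as are optimistic versions that predict the previous laminar loss.

**Theorem 3.** *Consider the complete binary tree with $D$ levels of simplex decision points and losses in $[0,1]$ at its $2^D$ leaves. Let $T\ge D^2$. If every decision point uses a shift-invariant regret minimizer, then some loss sequence forces $R^T\ge D\sqrt T/128$.*

On the same tree, Corollary 1(a) gives $R^T=O(\sqrt{DT})$.

*Proof.* Draw a uniformly random root-to-leaf path, with decision points $j_1,\dots,j_D$. Let $\beta=1/(4\sqrt T)$. In a given round, let $p_i$ be the probability with which the algorithm leaves the path at $j_i$.

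Choose signs $s_D,\dots,s_1\in\{\pm1\}$ greedily, so that all sums $\sum_{k\ge i}p_ks_k$ lie in $[-1,1]$. Multiply all of them by one uniformly random sign. Then, with probability $\beta D$, overwrite one uniformly chosen $s_i$ by $+1$. The sums now lie in $[-3,3]$. Conditionally on the path and the past, each $s_i$ has mean $\beta$.

Put $v_i=\frac12+\frac18\sum_{k\ge i}p_ks_k$, with $v_{D+1}=\frac12$. Give loss $\frac12$ to the leaf of the path. Give loss $v_{i+1}+s_i/8\in[0,1]$ to every leaf that branches off at $j_i$. By induction the value of $j_i$ is $v_i$, and leaving the path at $j_i$ costs $s_i/8$ more than staying.

Conditionally on the path, the regret minimizer at $j_i$ thus observes i.i.d. signs. Their mean is $\beta$ or $-\beta$, according to the direction of the path at $j_i$. Over $T$ rounds, the Kullback–Leibler divergence between these two laws is $T\beta\ln\frac{1+\beta}{1-\beta}\le\frac16$. By Pinsker's inequality their total variation distance is at most $\frac12$, so $\mathbb E p_i\ge\frac14$ in every round. The expected regret against the path is therefore at least $T\cdot\frac\beta8\cdot\frac D4=D\sqrt T/128$. ∎

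## Conclusions and Future Research

We strengthened the laminar regret decomposition by showing that curvature can be added at all decision points for a single price. This gave a minimax-optimal form of CFR. For general convex losses, it led to laminar algorithms that are optimal up to a universal constant on simplexes and up to a logarithmic factor on all compact convex sets.

We have not determined whether the factor $K+1$ is necessary when constraints make some decision points hard to reach. It would also be interesting to find efficient regret minimizers that attain Theorem 2, and to decide whether they need the weights.

## Supplementary Material

This appendix proves Theorem 2. Passing from a regret game to a hard distribution by minimax duality follows Abernethy et al. (2009), and quadratic offsets in such games appear in Rakhlin and Sridharan (2014). Our division of the horizon plays the role that log-balanced routing plays in Soleymani et al. (2026).

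### Omitted proofs

#### The local game

Fix $\eta\in(0,\frac12]$ and a decision point $j$. A *move* is a pair $m=(h,q)$ with $h\in\mathcal F_j$, $q\in\mathbb R^{A_j}_{\ge0}$, and $h(e_a)+q_a\le1$ for all $a$. Write $g(x)=h(x)+\langle q,x\rangle\in[0,1]$, and define

$$\rho(m,x,u)=g(x)+\eta g(x)^2-g(u)-\eta\sum_au_a\big(q_a^2+3h(e_a)\big).$$

This function is bounded and convex in $x$. It vanishes at the zero move.

In round $t$, decision point $j$ observes the move $m^t_j=(\ell^t_j,Q^t_j)/y^t_j$. We set $\psi^t_j=3y^t_j-(V^t_j)^2/y^t_j\in[0,3y^t_j]$. Both are taken to be zero if $y^t_j=0$. The first lemma is a weighted form of Theorem 1.

**Lemma 1.** $V^t_j-\hat\ell^t_j(u_j)\le y^t_j\,\rho(m^t_j,x^t_j,u_j)+\eta\operatorname{drop}_j(\psi^t)$.

*Proof.* Omit $t$. All terms vanish if $y_j=0$. Otherwise, the left side minus $y_j\rho$ equals

$$\eta\Big(\sum_au_{j,a}\big(Q_{j,a}^2/y_j+3\ell_j(e_a)\big)-V_j^2/y_j\Big).$$

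With $k$ ranging over $\mathcal C_{j,a}$, we have $\ell_j(e_a)\le y_j-\sum_ky_k$. By Cauchy–Schwarz, $Q_{j,a}^2/y_j\le\sum_kV_k^2/y_k$. Substituting both bounds gives the claim. ∎

For a real horizon $\tau\in[0,T/2]$, give step $s\in\{1,\dots,T\}$ the length $w_s=\min\{1,(\tau-s+1)^+\}$. For $b\in\mathbb R^{A_j}_{\ge0}$, define

$$\operatorname{Val}_j(\tau,b)=\min_{\text{learner}}\ \sup_{m^1,\dots,m^T;\ u\in X_j}\Big\{\sum_sw_s\,\rho(m^s,x^s,u)+\langle b,u\rangle\Big\}.$$

Here a learner chooses $x^s\in X_j$ as a function of $m^1,\dots,m^{s-1}$.

The learners form a product of copies of $X_j$, which is convex and compact in the product topology. Against a finitely supported distribution of $(m^1,\dots,m^T,u)$, the expected payoff is continuous and convex in the learner, and it is affine in the distribution. By the minimax theorem of Fan (1953), the minimum above is attained. It equals the supremum, over such distributions, of the least expected payoff of a learner.

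Since $\rho$ is bounded, $\operatorname{Val}_j$ is Lipschitz in $(\tau,b)$. Playing zero moves shows that

$$\operatorname{Val}_j(\tau,b)\ge\max_{u\in X_j}\langle b,u\rangle\ge0. \tag{3}$$

**Lemma 2.** *Let $\tau>0$ and $W\ge\operatorname{Val}_j(\tau,b)$. Some deterministic learner guarantees, for all moves $m^t$, weights $y^t\in[0,1]$, and $u\in X_j$,*

$$\sum_ty^t\rho(m^t,x^t,u)\le\big(W-\langle b,u\rangle\big)\Big(1+\frac2\tau\sum_ty^t\Big).$$

*It sees $(m^t,y^t)$ only after choosing $x^t$.*

*Proof.* Let $B=W-\langle b,u\rangle$, which is nonnegative by (3). Suppose first that all weights are $1$. If $\tau\ge1$, restart the optimal learner every $\lfloor\tau\rfloor\ge\tau/2$ steps. Padding with zero moves shows that each block costs at most $B$. If $\tau<1$, restart after every step; each step then costs at most $B/\tau$. In both cases, $n$ steps cost at most $B(1+2n/\tau)$.

For general weights, imagine forwarding $m^t$ to this learner with probability $y^t$, independently across rounds. Let $\tilde x^t$ be its recommendation before round $t$, and play $x^t=\mathbb E\tilde x^t$. Fix any sequence of moves and weights. The coin of round $t$ is independent of $\tilde x^t$. By convexity, $y^t\rho(m^t,x^t,u)$ is thus at most the expected cost of the imagined learner in round $t$. Since $\mathbb En=\sum_ty^t$, the claim follows. ∎

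**Lemma 3.** *Let $W<\operatorname{Val}_j(\tau,b)$. There exist a finitely supported random tuple $(m^1,\dots,m^T,U)$ with $U\in X_j$, constants $\lambda^s\ge0$, and functions $G^s(x)=H^s(x)+\langle d^s,x\rangle$ determined by $m^1,\dots,m^s$, such that:*

1. *$H^s\in\mathcal F_j$, and $H^s(e_a)\le2$ and $|d^s_a|\le2$ for all $a$;*
2. *$\mathbb E[G^s(x)\mid m^1,\dots,m^{s-1}]\ge0$ for all $x\in X_j$;*
3. *$-\mathbb EG^s(U)\ge\lambda^s+\frac\eta4\,\mathbb E\sum_aU_a\big((d^s_a)^2+2H^s(e_a)\big)$;*
4. *$\sum_sw_s\lambda^s=(W-\langle b,\mathbb EU\rangle)^+$.*

*Proof.* Take a finitely supported distribution against which every learner has expected payoff at least $W$. Let $z^s\in X_j$ minimize $\mathbb E[g^s(x)+\eta g^s(x)^2\mid m^1,\dots,m^{s-1}]$. Omitting $s$, put

$$v=g(z),\qquad\omega=1+2\eta v\in[1,2],\qquad H=\omega h,\qquad d_a=\omega(q_a-v),\qquad\lambda=\mathbb E\rho(m,z,U).$$

Then $G=\omega(g-v)$, and property 1 holds.

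For $x\in X_j$ and $\alpha\in(0,1]$, convexity gives $0\le g(z+\alpha(x-z))\le v+\alpha(g(x)-v)$. Apply the map $p\mapsto p+\eta p^2$, which is increasing for $p\ge0$, and use the optimality of $z$. Dividing by $\alpha$ and letting $\alpha\to0$ gives property 2.

Since $g(U)\le\sum_aU_a(q_a+h(e_a))$ and $0\le v\le1$,

$$
\begin{aligned}
-G(U)-\rho(m,z,U)&=\eta\Big(v^2-2v\,g(U)+\sum_aU_a\big(q_a^2+3h(e_a)\big)\Big)\\
&\ge\eta\sum_aU_a\big((q_a-v)^2+h(e_a)\big).
\end{aligned}
$$

As $\omega\le2$, this gives property 3.

The points $z^s$ define a learner, so $\sum_sw_s\lambda^s\ge W-\langle b,\mathbb EU\rangle$. Replace $(H^s,d^s,\lambda^s)$ by zero whenever $\lambda^s<0$. Then multiply all these triples by a common factor in $[0,1]$ to obtain property 4. Both operations preserve properties 1–3. ∎

#### Dividing the horizon

Let $\epsilon=\mathcal R_T/|\mathcal J|$. We give each decision point a planned horizon $\tau_j$ and a regret rate $\theta_j$.

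**Lemma 4.** *There exist $\tau_j\ge0$ and $\theta_j\in[0,\eta]$, with $\tau_r=T/2$, such that:*

1. *If $\mathcal C_{j,a}\ne\emptyset$, then $\sum_{k\in\mathcal C_{j,a}}\tau_k=\tau_j$, and all $\theta_k$ with $k\in\mathcal C_{j,a}$ have a common value $\theta_{j,a}$.*
2. *With $b_{j,a}=\sum_{k\in\mathcal C_{j,a}}\tau_k\theta_k$,*

$$\theta_j=\min\Big\{\eta,\ \frac{\operatorname{Val}_j(\tau_j,b_j)+\epsilon}{\tau_j}\Big\}, \tag{4}$$

*where the right side is $\eta$ if $\tau_j=0$.*

*Proof.* Take as variables $\theta\in[0,\eta]^{\mathcal J}$ and a distribution $\sigma_{j,a}$ on each nonempty $\mathcal C_{j,a}$. They determine $\tau$ through $\tau_k=\tau_j\sigma_{j,a}(k)$. Map $\theta_j$ to the right side of (4). This is continuous, because by (3) it equals $\eta$ whenever $\tau_j\le\epsilon/\eta$. Map $\sigma_{j,a}$ to the Euclidean projection of $\sigma_{j,a}+(\theta_k)_{k\in\mathcal C_{j,a}}$ onto the simplex.

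Brouwer's theorem gives a fixed point. There, $\sigma_{j,a}$ is supported on the children with the largest $\theta_k$. A child outside the support has $\tau_k=0$, and hence the largest possible rate $\theta_k=\eta$. So all children in $\mathcal C_{j,a}$ have the same rate. ∎

Set $\theta_{j,a}=0$ when $\mathcal C_{j,a}=\emptyset$, so that $b_{j,a}=\tau_j\theta_{j,a}$ in all cases. For $u_j\in X_j$ we have

$$\kappa_j(u_j):=\theta_j-\sum_au_{j,a}\theta_{j,a}\ge0. \tag{5}$$

This is immediate if $\theta_j=\eta$, and it follows from (3) and (4) otherwise.

#### Combining the local adversaries

**Lemma 5.** *For every $\eta\in(0,\frac12]$, the rates of Lemma 4 satisfy $T\theta_r\le148\,\mathcal R_T$.*

*Proof.* Apply Lemma 3 independently at each $j$, with $(\tau_j,b_j)$ and $W=\tau_j\theta_j-2\epsilon$. This is allowed by (4). We obtain a random strategy $U=(U_j)_j$ with mean $\bar U\in X$, and

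$$\sum_sw_{j,s}\lambda^s_j=\big(\tau_j\kappa_j(\bar U_j)-2\epsilon\big)^+. \tag{6}$$

*Schedule.* Give each $j$ a half-open interval $I_j$ of length $2\tau_j$. We take $I_r=[0,T)$ and let the intervals of each nonempty $\mathcal C_{j,a}$ partition $I_j$. When $\tau_j>0$, draw an offset $o_j$ uniformly from the first half of $I_j$. Step $s$ of $j$ occupies the interval $[o_j+s-1,\ o_j+s-1+w_{j,s})\subseteq I_j$. Also draw $\xi$ uniformly from $[0,1)$. All these draws are independent of each other and of the local processes.

In round $t$, call $j$ *active* if $\xi+t-1\in I_j$. If a step of $j$ occupies the point $\xi+t-1$, we say that it is *read*, and we let $(G_j,H_j,d_j)$ be its data. Otherwise these data are zero. Each step is read at most once, with probability $w_{j,s}$, and the steps of $j$ are read in increasing order. If $j$ is active, then each nonempty $\mathcal C_{j,a}$ has exactly one active member.

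*Losses.* Let $S_j$ and $L_j$ be the sums of $d_{i,a}$ and of $H_i(e_a)$, respectively, over the pairs $(i,a)$ on the path to $j$. Call an active $j$ *live* if $S_i^2+L_i<1$ for $i=j$ and for all ancestors $i$ of $j$. Call $(j,a)$ an *exit* if $j$ is live and $\mathcal C_{j,a}$ has no live member. For live $j$, set

$$\ell^t_j(z)=\frac19\Big(H_j(z)+\sum_{a:\ (j,a)\text{ is an exit}}(3+S_j+d_{j,a})z_a\Big).$$

For all other $j$, set $\ell^t_j=0$.

The coefficients $3+S_j+d_{j,a}$ lie in $[0,6]$, so $\ell_j^t\in\mathcal F_j$. A pure strategy follows a single path of live points to a single exit, and it loses at most $(1+2+6)/9=1$. Thus $\ell^t$ is admissible. Under any strategy the exit probabilities sum to one, so

$$\ell^t(x)=\frac13+\frac19\sum_{j\text{ live}}\pi_j(x)\,G_j(x_j). \tag{7}$$

*The algorithm's loss.* Fix any algorithm, and suppose that step $s$ of $j$ is read in round $t$. Condition on $\xi$, all offsets, the processes at the other decision points, and $m^1_j,\dots,m^{s-1}_j$. This determines $x^t$ and whether $j$ is live. By property 2 of Lemma 3, the term of $j$ in (7) has nonnegative mean at $x^t$. Hence $\mathbb E\ell^t(x^t)\ge\frac13$.

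*The comparator's loss.* Fix $t$ and condition on $\xi$. The data of distinct decision points remain independent. For active $j$, define

$$\gamma_j=-\mathbb EG_j(U_j),\qquad\bar\lambda_j=\sum_s\Pr(\text{step }s\text{ of }j\text{ is read in round }t)\,\lambda^s_j .$$

Each probability here is at most $w_{j,s}/\tau_j$, so (5) and (6) give $\bar\lambda_j\le\kappa_j(\bar U_j)$. Averaging property 3 over the offset gives

$$\gamma_j\ge\bar\lambda_j+\frac\eta4\,\mathbb E\sum_aU_{j,a}\big(d_{j,a}^2+2H_j(e_a)\big). \tag{8}$$

Consider a walk that starts at $r$, draws $a\sim U_j$ at $j$, and moves to the active member of $\mathcal C_{j,a}$. It stops if that set is empty. Let $P_j$ be the probability that the walk visits $j$ and $j$ is live, and let $\Gamma=\sum_jP_j\gamma_j$. This event and the sum $S_j$ depend only on strict ancestors of $j$. By independence and (7), $\mathbb E\ell^t(U)=\frac13-\frac\Gamma9$.

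We now bound the probability that the walk reaches a point that is not live. At a live point $j$ we have $|S_j|\le1$. Moreover,

$$|\mathbb E\langle d_j,U_j\rangle|=\gamma_j+\mathbb EH_j(U_j)\le\gamma_j+\mathbb E\sum_aU_{j,a}H_j(e_a).$$

So the action taken at $j$ increases $S^2+L$, in conditional expectation, by at most

$$2\gamma_j+\mathbb E\sum_aU_{j,a}\big(d_{j,a}^2+3H_j(e_a)\big)\le\Big(2+\frac6\eta\Big)\gamma_j\le\frac{7\gamma_j}\eta,$$

where we used (8). The value of $S^2+L$ just after the walk's exit is therefore nonnegative with mean at most $7\Gamma/\eta$. It is at least $1$ whenever the walk continues past the exit. This event thus has probability at most $7\Gamma/\eta$.

Suppose that $k$ is the first point of the walk that is not live. The rest of the walk is independent of what happened above $k$. Since $\bar\lambda_j\le\kappa_j(\bar U_j)$, the expected sum of $\bar\lambda_j$ from $k$ onward is, by telescoping, at most $\theta_k\le\eta$. The full walk visits an active $j$ with probability $\pi_j(\bar U)$. Consequently,

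$$\sum_{j\text{ active}}\pi_j(\bar U)\bar\lambda_j\le\sum_jP_j\bar\lambda_j+\frac{7\Gamma}\eta\cdot\eta\le8\Gamma .$$

*Conclusion.* Sum over $t$ and average over $\xi$. Using (6), and then (1) with $c_j=\tau_j\theta_j$, we get

$$\mathbb ER^T(U)\ge\frac1{72}\sum_j\pi_j(\bar U)\sum_sw_{j,s}\lambda^s_j\ge\frac1{72}\Big(\frac{T\theta_r}2-2\epsilon|\mathcal J|\Big).$$

The algorithm was arbitrary, so the right side is at most $\mathcal R_T$. Since $\epsilon|\mathcal J|=\mathcal R_T$, the claim follows. ∎

#### Proof of Theorem 2

Let $\delta=150\,\mathcal R_T/T$ and $\eta_i=\min\{\frac12,2^i\delta\}$ for $i=0,\dots,K$. Apply Lemma 4 with each $\eta_i$, and mark the resulting quantities with a superscript $i$. By Lemma 5, $\theta^i_r<\delta$.

Let $\mathcal G_i$ be the set of $j$ such that $\theta^i_k<\eta_i$ for $k=j$ and for all ancestors $k$ of $j$. Put $\mathcal H_i=\mathcal G_0\cup\dots\cup\mathcal G_i$ and $\mathcal H_{-1}=\emptyset$. All these sets are closed under taking ancestors.

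At $j\in\mathcal H_i\setminus\mathcal H_{i-1}$, run the learner of Lemma 2 on $(m^t_j,y^t_j)$, with parameters $\eta_i,\tau^i_j,b^i_j$ and $W=\tau^i_j\theta^i_j$. This is allowed because $\theta^i_j<\eta_i$, so that (4) gives $\tau^i_j>0$ and $W=\operatorname{Val}_j+\epsilon$. Outside $\mathcal H_K$, play any fixed points. This algorithm is laminar.

Fix $u\in X$ and write $\pi_j=\pi_j(u)$. Suppose that numbers $n_j\ge0$ satisfy $\sum_{k\in\mathcal C_{j,a}}n_k\le n_j$ for all $j,a$. Then $n_j\kappa^i_j(u_j)\le\operatorname{drop}_j((n_k\theta^i_k)_k)$. Since $\theta^i_j=\eta_i$ on $\partial\mathcal G_i$, identity (1) yields

$$\sum_{j\in\mathcal G_i}\pi_jn_j\kappa^i_j(u_j)+\eta_i\sum_{j\in\partial\mathcal G_i}\pi_jn_j\le n_r\delta. \tag{9}$$

All terms on the left are nonnegative by (5).

Take $n=y^t$ in (9). Since $\operatorname{drop}_j(y^t)\ge0$ and $\mathcal G_i\subseteq\mathcal H_i$, a further use of (1) gives

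$$\sum_{j\in\partial\mathcal H_i}\pi_jy^t_j\le\sum_{j\in\partial\mathcal G_i}\pi_jy^t_j\le\frac\delta{\eta_i}. \tag{10}$$

Now expand $R^T(u)$ by (2), and apply Lemma 1 with $\eta_i$ on each $\mathcal H_i\setminus\mathcal H_{i-1}$. Three kinds of terms arise.

*Local regrets.* By Lemma 2, a point $j\in\mathcal H_i\setminus\mathcal H_{i-1}\subseteq\mathcal G_i$ contributes at most $\pi_jn_j\kappa^i_j(u_j)$, where $n_j=\tau^i_j+2\sum_ty^t_j$. By (9), each $i$ contributes at most $\frac52T\delta$.

*Curvature.* Fix a round, and let $\Psi_i=\sum_{j\in\partial\mathcal H_i}\pi_j\psi^t_j\ge0$. Then $\Psi_{-1}\le3$, and (10) gives $\Psi_i\le3\delta/\eta_i$ for $i\ge0$. By (1), the terms involving $\psi^t$ add up to

$$\sum_{i=0}^K\eta_i(\Psi_{i-1}-\Psi_i)\le\eta_0\Psi_{-1}+\sum_{i=0}^{K-1}(\eta_{i+1}-\eta_i)\Psi_i\le3(K+1)\delta .$$

The last step uses $\eta_0\le\delta$ and $\eta_{i+1}\le2\eta_i$.

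*Points outside $\mathcal H_K$.* In each round these contribute at most

$$\sum_{j\notin\mathcal H_K}\pi_j\operatorname{drop}_j(V^t)=\sum_{j\in\partial\mathcal H_K}\pi_jV^t_j .$$

If $\eta_K=\frac12$, this is at most $2\delta$ by (10).

If $\eta_K<\frac12$, then $2^K<T/\mathcal R_T$, and the definition of $K$ forces $2^K\ge1/\pi_{\min}$. Iterating (5) along the path to $j$ shows that $\pi_j(x)\theta^K_j\le\theta^K_r$ for all $x\in X$. Hence $\theta^K_j\le\theta^K_r/\pi_{\min}<\eta_K$ for every $j$, and no point lies outside $\mathcal H_K$.

Adding the three bounds, we obtain

$$R^T(u)\le T\delta\Big(\tfrac52(K+1)+3(K+1)+2\Big)\le\tfrac{15}2(K+1)\,T\delta=1125\,(K+1)\,\mathcal R_T .\qquad∎$$
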